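\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\Ver}{\mathcal{V}_d}
\newcommand{\Tan}{\mathcal{T}_d}
\newcommand{\Cau}{\mathcal{C}_d}
\DeclareMathOperator{\EDD}{EDD}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title[On the distance to the tangential variety]{On the distance to the tangential variety:\\ a determinantal count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
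{\bf\noindent Abstract.}
Kozhasov, Mourrain and Parusi\'nski computed the Bombieri-Weyl Euclidean Distance Degree of the tangential variety of the Veronese variety, and of its dual, by means of local Euler obstructions and Euler characteristics of singular varieties. We give a short proof of their formula in every degree $d\ge 3$ and any number $n\ge 2$ of variables. For a generic form, the critical points of the distance and the eigenvectors together make up the locus where an explicit $(n+1)\times 3$ matrix drops rank. The formula is then the difference of the degrees of two finite determinantal schemes.
\end{quote}
\vspace{0.5cm}

\section{Introduction}

The distance from a polynomial equation to the singular equations tells how far it can be perturbed before its zero set degenerates. For a quadratic form this distance is read off from the eigenvalues. In higher degree, eigenvectors no longer suffice, because the nearest singular hypersurface may have a cusp rather than a node \cite{Raf}. One is thus led to approximate a given form by cuspidal forms or, dually, by points of the tangential variety of the Veronese variety.

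Problems of this kind have a common algebraic setting \cite{DHOST}. Let $\mathcal X$ be an irreducible variety in a complex vector space with a non-degenerate symmetric bilinear form. A smooth point $T\in\mathcal X$ is \emph{critical} for a data point $F$ if $F-T$ is orthogonal to the tangent space of $\mathcal X$ at $T$. The \emph{Euclidean Distance Degree} $\EDD(\mathcal X)$ is the number of critical points for a generic $F$, that is, for $F$ in a dense Zariski open set.

Here the ambient space is the space $\Hd$ of complex forms of degree $d\ge3$ in $n\ge 2$ variables $X_1,\dots,X_n$, with the Bombieri-Weyl product. Writing $\ell_x=\sum_i x_iX_i$ for $x\in\C^n$, we consider the cones
\begin{align*}
\Ver&=\{\ell_x^d : x\in\C^n\},\qquad \Tan=\{\ell_x^{d-1}\ell_y : x,y\in\C^n\},\\
\Cau&=\{G\in\Hd : \nabla G(x)=0,\ \rank\nabla^2G(x)\le n-2\ \text{ for some } x\ne0\}.
\end{align*}
They are the Veronese variety, its \emph{tangential variety}, and the \emph{caustic component} of the singular locus of the discriminant.

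\smallskip
{\bf Previous works.}
Critical points on $\Ver$ correspond to \emph{eigenvectors} of $F$, the points $[x]\in\PP^{n-1}$ with $\nabla F(x)\in\C x$. Their number $((d-1)^n-1)/(d-2)$ goes back to \cite{FS,CS}. It was obtained from Chern classes by Oeding and Ottaviani \cite{OO}, and from the Giambelli-Thom-Porteous formula by Abo, Seigal and Sturmfels \cite[Sec.~2]{ASS}. The latter formula was recently applied to critical points in model order reduction in \cite{LKD}.

Raffalli \cite{Raf} showed that the squared distance from a real form $F$ to the real discriminant is the minimum, on the real unit sphere, of
\[
\delta_F(x)=(1-d)F(x)^2+\tfrac1d\,\nabla F(x)\cdot\nabla F(x),
\qquad\text{where } u\cdot v=\textstyle\sum_i u_iv_i .
\]
He also found the critical equation of $\delta_F$, which appears below as $Bb=0$, and separated the cases $b=0$ and $b\neq0$. For binary forms, Lee and Sturmfels \cite[Thm.~5.1]{LS} proved that $\EDD(\Tan)=d$.

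Kozhasov, Mourrain and Parusi\'nski \cite{KMP} related Raffalli's two cases to critical points on $\Ver$ and on $\Tan$, and determined $\EDD(\Tan)$ for all $n$. Theirs is the only earlier proof we know. It starts from the topological formula of Maxim, Rodriguez and Wang \cite{MRW}, and so requires the local Euler obstruction of $\Tan$ along $\Ver$. It then analyses a family of quadrics, stratifies a singular auxiliary hypersurface to find its Euler characteristic, and simplifies the resulting Euler characteristics of complete intersections by computer algebra.

\smallskip
{\bf Contributions.}
We give a direct proof of the main theorem of \cite{KMP}.

\begin{theorem}[{\cite[Thm.~1.1]{KMP}}]\label{thm:main}
For $d\ge3$ and $n\ge2$, the varieties $\Tan$ and $\Cau$ are projectively dual, and
\[
\EDD(\Tan)=\EDD(\Cau)=\frac{d}{2(d-2)^2}\big((2d-3)^n-2(d-1)^n+1\big).
\]
\end{theorem}

Let $M=M_F(x)=\frac{1}{d(d-1)}\nabla^2F(x)$ be the normalized Hessian matrix. The numbers $1$, $d-1$, $2d-3$ in the theorem are the degrees in $x$ of the column vectors $x$, $Mx$, $M^2x$. We form the matrices
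\begin{equation}\label{eq:matrices}
P_F=\begin{pmatrix}x&Mx\end{pmatrix},\qquad
A_F=\begin{pmatrix}x&Mx&M^2x\\ 0&x\cdot x&F(x)\end{pmatrix},
\end{equation}
of sizes $n\times2$ and $(n+1)\times3$. Let $E_F$ and $Z_F$, respectively, be the subschemes of $\PP^{n-1}$ defined by their maximal minors. We prove that for a generic $F$ both are finite and reduced, and that the critical points on $\Tan$ correspond to the points of $Z_F\setminus E_F$. The theorem follows by subtracting the two degrees.

The matrix $P_F$ is the one used in \cite{ASS}. What is new is the matrix $A_F$, together with the fact that for a generic $F$ it keeps full rank along the quadric $x\cdot x=0$ (Proposition~\ref{prop:isotropic}). The singularities of $\Tan$ play no role. Besides dimension counts, we use three standard results: generic smoothness, the Giambelli-Thom-Porteous formula and, to pass from $\Tan$ to $\Cau$, the invariance of the EDD under duality. No result of \cite{KMP} or \cite{Raf} is assumed. The second count of \cite{KMP} comes out of the same argument.

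\begin{corollary}[{\cite[Thm.~1.2]{KMP}}]\label{cor:delta}
For a generic $F\in\Hd$, the function $\delta_F$ has exactly
\[
\frac{d(2d-3)^n-4(d-1)^n-d+4}{(d-2)^2}
\]
critical points on the complex sphere $\{x\in\C^n : x\cdot x=1\}$.
\end{corollary}

Section~\ref{sec:prel} describes the normal spaces of $\Tan$. In Section~\ref{sec:distance} we turn the critical equations into rank conditions, and in Section~\ref{sec:count} we count their solutions. Section~\ref{sec:further} compares $A_F$ with the obvious homogeneous system and raises a question.

\section{Preliminaries}\label{sec:prel}

We put $N=\dim\Hd$. A point $[x]\in\PP^{n-1}$ is \emph{isotropic} if $x\cdot x=0$. Orthogonality always refers to complex bilinear forms.

\subsection{Bombieri-Weyl product and the Hessian}
The Bombieri-Weyl product is $\langle F,G\rangle_B=\frac1{d!}\,G(\partial_1,\dots,\partial_n)F$. The operator $\ell_x(\partial)^k$ sends a form $H$ of degree $k$ to $k!\,H(x)$. Hence
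\begin{equation}\label{eq:pairing}
\langle F,\ell_x^{d-2}\ell_u\ell_v\rangle_B=u\cdot M_F(x)v\qquad\text{for all } u,v\in\C^n .
\end{equation}
Euler's identity gives $M_F(x)x=\frac1d\nabla F(x)$ and $x\cdot M_F(x)x=F(x)$. Thus, for a fixed $x\neq0$, the matrices \eqref{eq:matrices} depend on $F$ only through $M$. Moreover,
\begin{equation}\label{eq:onto}
F\mapsto M_F(x)\ \text{ maps $\Hd$ linearly onto the symmetric matrices}.
\end{equation}
Indeed, by \eqref{eq:pairing} this map is the transpose of the injective map $\mathcal H_2\to\Hd$ given by multiplication by $\ell_x^{d-2}$.

\subsection{The tangential variety and its dual}
The cone $\Tan$ is closed and irreducible, since its projectivization is an image of $\PP^{n-1}\times\PP^{n-1}$. As $d\ge3$, a non-zero form $\ell_x^{d-1}\ell_y$ determines $[x]$, through its only repeated factor.

The \emph{dual} $\mathcal X^\vee$ of an irreducible cone $\mathcal X\subset\Hd$ is the closure of the union of the normal spaces at its smooth points. These spaces form a vector bundle, so any dense open set of smooth points gives the same closure. By \cite[Thm.~5.2]{DHOST},
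\begin{equation}\label{eq:duality}
\EDD(\mathcal X)=\EDD(\mathcal X^\vee).
\end{equation}
The following description is also found in \cite[Sec.~2]{KMP}.

\begin{lemma}\label{lem:normal}
If $x,y$ are linearly independent, then $T=\ell_x^{d-1}\ell_y$ is a smooth point of $\Tan$, with normal space
\[
\{G\in\Hd : M_G(x)x=M_G(x)y=0\}.
\]
Consequently $\Tan^\vee=\Cau$.
\end{lemma}

\begin{proof}
These forms $T$ make up the dense open subset $\Tan\setminus\Ver$ of $\Tan$, which is a single $GL_n$-orbit. So $T$ is a smooth point, and the tangent space at $T$ is that of the orbit, namely
\[
\{(d-1)\ell_x^{d-2}\ell_u\ell_y+\ell_x^{d-1}\ell_v : u,v\in\C^n\}.
\]
Now \eqref{eq:pairing} gives the normal space. The union of these normal spaces consists of the $G$ such that, for some $x\ne0$, the kernel of $M_G(x)$ contains $x$ and has dimension at least $2$. This set is $\Cau$. It is closed, being the projection of a closed subset of $\Hd\times\PP^{n-1}$.
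\end{proof}

\section{Distance to the tangential variety}\label{sec:distance}

Note first that every point of $E_F$ lies in $Z_F$: if $Mx\in\C x$, then the first $n$ rows of $A_F$ have rank one.

Next, represent a non-isotropic point by a vector with $x\cdot x=1$, and complete $x$ to an orthonormal basis. With respect to $\C^n=\C x\oplus x^\perp$, write
\begin{equation}\label{eq:blocks}
M_F(x)=\begin{pmatrix}a&b^{\mathsf T}\\ b&B\end{pmatrix},
\end{equation}
where $a=F(x)$, $b\in x^\perp\cong\C^{n-1}$, and $B$ is symmetric of size $n-1$.

\begin{lemma}\label{lem:minors}
Fix $x$ with $x\cdot x=1$. As polynomials in $F$, the maximal minors of $P_F$ generate the same ideal as the entries of $b$, and those of $A_F$ generate the same ideal as the entries of $Bb$.
\end{lemma}

\begin{proof}
Invertible row operations preserve the ideal of maximal minors. In the chosen basis,
\[
P_F=\begin{pmatrix}1&a\\0&b\end{pmatrix},\qquad
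A_F=\begin{pmatrix}1&a&a^2+b\cdot b\\ 0&b&ab+Bb\\ 0&1&a\end{pmatrix}.
\]
Subtracting $b$ times the last row of $A_F$ from its middle block turns that block into $(0\ \ 0\ \ Bb)$. Both claims follow.
\end{proof}

\begin{proposition}\label{prop:bijection}
For a generic $F\in\Hd$, the critical points for $F$ on $\Tan$ are in bijection with the non-isotropic points of $Z_F\setminus E_F$.
\end{proposition}

\begin{proof}
Let $W$ be the union of $\Ver$ and $\{\ell_x^{d-1}\ell_y : x\cdot x=0\}$. It is a proper closed subset of $\Tan$. The forms with a critical point in $W$ are the sums $T+G$, where $T\in W$ is a smooth point of $\Tan$ and $G$ is normal to $\Tan$ at $T$. They fill a set of dimension at most $\dim W+\codim\Tan<N$. So a generic $F$ has no critical point in $W$.

For each non-isotropic $[x]$ choose a representative with $x\cdot x=1$. The points of $\Tan\setminus W$ are then written uniquely as
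\[
T=\alpha\,\ell_x^d+d\,\ell_x^{d-1}\ell_\beta,\qquad \alpha\in\C,\quad 0\neq\beta\in x^\perp .
\]
Differentiating twice gives $M_T(x)=\alpha xx^{\mathsf T}+x\beta^{\mathsf T}+\beta x^{\mathsf T}$, so that
\[
M_{F-T}(x)=\begin{pmatrix}a-\alpha&(b-\beta)^{\mathsf T}\\ b-\beta&B\end{pmatrix}.
\]
By Lemma~\ref{lem:normal}, $T$ is critical if and only if this matrix annihilates $x$ and $\beta$. This means $\alpha=a$, $\beta=b$ and $Bb=0$. Hence $[x]$ carries exactly one critical point if $b\ne0$ and $Bb=0$, and none otherwise. By Lemma~\ref{lem:minors}, these two conditions say that $[x]\in Z_F\setminus E_F$.
\end{proof}

\section{The number of critical points}\label{sec:count}

\subsection{The geometry of the determinantal schemes}
We show that, for a generic $F$, the scheme $Z_F$ has neither isotropic nor multiple points. For eigenvectors these facts are known, see \cite[Sec.~2]{OS} and \cite[Sec.~2]{ASS}.

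\begin{proposition}\label{prop:isotropic}
For a generic $F\in\Hd$, no point of $Z_F$ is isotropic.
\end{proposition}

\begin{proof}
The isotropic points form a set of dimension $n-2$. By \eqref{eq:onto}, it therefore suffices to fix an isotropic $[x]$ and show that the symmetric matrices $M$ for which $A_F$ drops rank form a set of codimension at least $n-1$. With $y=Mx$ and $z=My$ we have
\[
A_F=\begin{pmatrix}x&y&z\\0&0&x\cdot y\end{pmatrix}.
\]
The map $M\mapsto Mx$ is onto $\C^n$, so the condition $y\in\C x$ has codimension $n-1$.

Suppose now that $y\notin\C x$ and $\rank A_F\le2$. Then the third column is a combination of the first two. Hence
\[
z\in\C x+\C y,\qquad x\cdot y=0,\qquad y\cdot y=x\cdot z=0,
\]
where $y\cdot y=x\cdot z$ holds because $M$ is symmetric. For $n=2$ this is impossible, as $x^\perp=\C x$. For $n\ge3$ the quadratic form $y\cdot y$ has rank $n-2>0$ on $x^\perp$, so $y$ lies in a set of dimension $n-2$. The pairs $(y,z)$ thus depend on at most $n$ parameters.

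For each pair, the equations $Mx=y$, $My=z$ prescribe the first two columns of the symmetric bilinear form $M$ in a basis beginning with $x,y$. This fixes $2n-1$ independent entries. The codimension is therefore at least $(2n-1)-n=n-1$.
\end{proof}

The next proof rests on the differential of $Bb$ with respect to $F$, which is used in the same way in \cite[Prop.~3.6]{KMP} on the real sphere.

\begin{proposition}\label{prop:reduced}
For a generic $F\in\Hd$, the schemes $Z_F$ and $E_F$ are finite and reduced.
\end{proposition}

\begin{proof}
Let $\mathcal Z\subset\Hd\times\PP^{n-1}$ be the scheme defined by the maximal minors of $A_F$. Its fiber over $F$ is $Z_F$. Let $\Omega\subset\Hd\times\PP^{n-1}$ be the open set where $[x]$ is non-isotropic and at least one of $b$, $\det B$ is non-zero.

For a fixed non-isotropic $[x]$, the conditions $b=0$, $\det B=0$ have codimension $n$ in $\Hd$, by \eqref{eq:onto}. Since $[x]$ depends on $n-1$ parameters, a generic $F$ satisfies them nowhere. Together with Proposition~\ref{prop:isotropic}, this shows that the fiber of $\mathcal Z$ over a generic $F$ lies in $\Omega$.

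Take a point $(F,[x])$ of $\mathcal Z\cap\Omega$. The first two columns of $A_F$ are independent there. So near this point $\mathcal Z$ is defined by $n-1$ equations, namely the maximal minors containing a fixed non-zero $2\times 2$ minor. By Lemma~\ref{lem:minors}, their differential with respect to $F$ has the same rank as that of $Bb$. By \eqref{eq:onto}, this is the rank of
\[
(\dot b,\dot B)\longmapsto B\dot b+\dot Bb\in\C^{n-1},
\]
where $\dot b$ is any vector and $\dot B$ any symmetric matrix. This map is onto: vary $\dot b$ if $\det B\ne0$, and vary $\dot B$ if $b\neq0$. Hence $\mathcal Z\cap\Omega$ is smooth of pure dimension $N$.

By generic smoothness \cite[Ch.~III, Cor.~10.7]{Har}, a morphism between smooth complex varieties of equal dimension has finite reduced fibers over a dense open set. Applied to the projection $\mathcal Z\cap\Omega\to\Hd$, this proves the claim for $Z_F$. Since the points of $E_F$ lie in $Z_F$, the same argument applies to $P_F$, with its first column in place of the first two and the surjective linear map $F\mapsto b$ in place of $Bb$.
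\end{proof}

\subsection{Euclidean Distance Degree of the tangential variety}
We use the Giambelli-Thom-Porteous formula only for the maximal minors of a map $\bigoplus_j\mathcal O(-s_j)\to\bigoplus_i\mathcal O(r_i)$ on $\PP^{n-1}$. In this case it reads as follows.

\begin{theorem}[{\cite[Thm.~14.4]{Ful}}]\label{thm:porteous}
Let $r_i,s_j$ be integers. Consider a matrix with $e+n-2$ rows and $e$ columns whose $(i,j)$ entry is zero or a form of degree $r_i+s_j$ in $n$ variables. If its maximal minors define a finite subscheme of $\PP^{n-1}$, then the length of this subscheme is
\[
[h^{n-1}]\ \frac{\prod_i(1+r_ih)}{\prod_j(1-s_jh)},
\]
where $[h^k]$ denotes the coefficient of $h^k$ in a power series.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be generic. By Propositions~\ref{prop:bijection} and~\ref{prop:isotropic}, we have $\EDD(\Tan)=\#Z_F-\#E_F$. By Proposition~\ref{prop:reduced}, both cardinalities are given by Theorem~\ref{thm:porteous}.

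For $P_F$ take $s=(1,d-1)$ and $r=(0,\dots,0)$. For $A_F$ take $s=(1,d-1,2d-3)$ and $r=(0,\dots,0,3-d)$; the non-zero entries of its last row do have degrees $2$ and $d$. With
\[
D(h)=(1-h)\big(1-(d-1)h\big)\big(1-(2d-3)h\big)
\]
we obtain
\begin{equation}\label{eq:counts}
\#E_F=[h^{n-1}]\,\frac{1-(2d-3)h}{D(h)},\qquad
\#Z_F=[h^{n-1}]\,\frac{1-(d-3)h}{D(h)}.
\end{equation}
The numerators differ by $dh$, so $\EDD(\Tan)=d\,[h^n]\big(h^2/D(h)\big)$. The three factors of $D$ are in arithmetic progression, whence
\[
\frac{2(d-2)^2h^2}{D(h)}=\frac1{1-(2d-3)h}-\frac2{1-(d-1)h}+\frac1{1-h}.
\]
Taking the coefficient of $h^n$ gives the stated value of $\EDD(\Tan)$. The assertions about $\Cau$ follow from Lemma~\ref{lem:normal} and \eqref{eq:duality}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
Differentiation gives
\[
\nabla\delta_F(x)=2d(d-1)\big(M^2x-F(x)Mx\big).
\]
For $x\cdot x=1$, the component of this vector in $x^\perp$ is $2d(d-1)Bb$. By Lemma~\ref{lem:minors} and Proposition~\ref{prop:isotropic}, the critical points of $\delta_F$ are thus the two representatives $\pm x$ on the sphere of each point of $Z_F$. By \eqref{eq:counts} we have $\#E_F=((d-1)^n-1)/(d-2)$, and $2\,\#Z_F=2\,\#E_F+2\EDD(\Tan)$ is the stated number.
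\end{proof}

\begin{example}
For $n=2$ the matrix $A_F$ is square, and the Cayley-Hamilton theorem gives
\[
\det A_F=\det P_F\cdot\big(F(x)-(x\cdot x)\tr M\big).
\]
Both factors have degree $d$. For a generic $F$, the roots of the first are the eigenvectors, and the roots of the second give the $d$ critical points on $\Tan$ counted in \cite{LS}.
\end{example}

\section{A remark and a further direction}\label{sec:further}

The obvious way to homogenize the critical equation of $\delta_F$ is
\[
(x\cdot x)\,M^2x-F(x)\,Mx\in\C x .
\]
This system is considered in \cite[Sec.~4.2]{KMP}, where it yields only an upper bound because of its isotropic solutions. Indeed, it holds at every point with $x\cdot x=F(x)=0$. It arises from $A_F$ by pivoting on the entry $x\cdot x$ and clearing the denominator. Proposition~\ref{prop:isotropic} shows that all the spurious solutions are created by this step, and are avoided by keeping the extra row and column.

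The Euclidean Distance Degree of the higher osculating varieties $\{\ell_x^{d-k}G : x\in\C^n,\ G\in\mathcal H_k\}$ is asked for in \cite[Sec.~6]{KMP}. Our argument uses that for $k\le1$ the critical equations involve only the Hessian, and we have not extended it to $k\geq2$.

\begin{problem}
For $k\ge2$, find a map of vector bundles whose degeneracy locus has the expected dimension and accounts for the critical points on the $k$-th osculating variety.
\end{problem}

\end{document}
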